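\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}^n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of smooth Julia sets of uniformly quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F10; Secondary 30C65, 37F35}

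\begin{abstract}
Fatou showed that a smooth curve which is the Julia set of a rational map lies in a circle. We prove a counterpart for uniformly quasiregular mappings of $\Rb$, in which the dynamics itself is rigid. If the Julia set is a smooth, or just quasiconformally flat, $k$-manifold with $3\leq k\leq n-1$, then the mapping acts on it as the quotient of an expanding similarity of $\R^k$ by a crystallographic group. In particular, for $n\geq 4$, a mapping whose Julia set is a quasisphere or a quasidisk agrees there with a mapping of power or Chebyshev type. Martin and Mayer, and Fletcher and Macclure, obtained this last statement under the assumption that every Julia point is conical. We make no dynamical assumption. When there is an attracting cycle, we show that flatness near a single point is enough, and we prove a dichotomy of Zdunik type: if the basin satisfies a John condition and the Julia set has topological dimension $k\geq 3$, then either its Hausdorff dimension exceeds $k$ or the same rigidity holds.
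\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Smooth Julia sets}

Julia sets are seldom smooth, and describing the exceptions is one of the oldest problems in iteration theory. In the plane, the first answer is due to Fatou.

\begin{thmA}[\cite{Fatou}, Section 43]
A smooth curve that is the Julia set of a rational map is a circle or an arc of a circle.
\end{thmA}

See \cite{Hamilton,BE,EV} for refinements. Zdunik \cite{Zdunik} proved that a connected polynomial Julia set has Hausdorff dimension greater than one, unless the polynomial is conjugate to a power map or, up to sign, to a Chebyshev polynomial. For general rational maps, smoothness determines the Julia set but leaves the map a good deal of freedom.

\begin{example}
\label{ex:1}
For every $|a|<1$, the Blaschke product $z(z-a)/(1-\overline{a}z)$ has the unit circle as its Julia set. The Julia set of $z-1/z$ is the extended real line. In this case both Fatou components are parabolic basins, and the map is not expanding on its Julia set.
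\end{example}

\subsection{Fatou's theorem in higher dimensions}

In higher dimensions the role of rational maps is played by uniformly quasiregular (uqr) mappings, those whose iterates share a bound on their dilatation. Throughout, $f:\Rb\to\Rb$ is a uqr map of degree at least two. Mayer \cite{Mayer1,Mayer2} constructed uqr maps of power type, whose Julia set is an $(n-1)$-sphere, and of Chebyshev type, whose Julia set is an $(n-1)$-disk. Both come from crystallographic groups by way of the Schr\"oder equation, and the question is whether anything else can have such a Julia set.

The known answers assume that $f$ is expanding in the following sense. A point $x\in J(f)$ is \emph{conical} if there are $r_\nu\to 0$ and $j_\nu\to\infty$ for which $f^{j_\nu}(x+r_\nu z)$ converges locally uniformly in the unit ball to a non-constant map. Write $\Lambda(f)$ for the set of conical points. Martin and Mayer \cite[Corollary 6.2]{MM} proved rigidity for a round sphere consisting of conical points, and Fletcher and Macclure extended this as follows.

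\begin{thmB}[\cite{FM}, Theorem 1.7]
Let $n\geq 4$ and assume that $\Lambda(f)=J(f)$. If $J(f)$ is an $(n-1)$-quasisphere, then $f$ agrees on $J(f)$ with a power-type map. If $J(f)$ is an $(n-1)$-quasidisk, then $f$ agrees on $J(f)$ with a Chebyshev-type map.
\end{thmB}

The assumption $\Lambda(f)=J(f)$ sets aside parabolic points, as in Example \ref{ex:1}, and any loss of expansion caused by recurrence of the branch set. We will show that the geometry of the Julia set forces expansion, and we will do so in every codimension. We regard $\R^k$ as a subspace of $\R^n$ and write $\R^k_+$ for a closed half-space in it.

\begin{definition}
A compact set $J\subset\Rb$ is \emph{$k$-flat} at $x\in J$ if there is a quasiconformal embedding $\varphi$ of a ball $B\subset \R^n$ centred at $0$, called a chart, with $\varphi(0)=x$ and $\varphi^{-1}(J)=B\cap\R^k$. We call $J$ a \emph{$k$-dimensional quasimanifold} if every point of $J$ has such a chart, where now $\R^k_+$ is also allowed in place of $\R^k$.
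\end{definition}

Compact $C^1$ submanifolds, with or without boundary, are quasimanifolds. So are their images under quasiconformal maps of $\Rb$, which include the quasispheres and quasidisks.

\begin{definition}
We say that $f$ is \emph{Latt\`es on its Julia set}, in dimension $k$, if there are a crystallographic group $\Gamma$ acting on $\R^k$, a similarity $A$ of $\R^k$ with ratio greater than one, and a quasiregular map $\Psi:\R^n\to\Rb$ with $\Psi^{-1}(J(f))=\R^k$, such that $h=\Psi|_{\R^k}$ induces a homeomorphism from $\R^k/\Gamma$ onto $J(f)$ and
\[ f\circ h=h\circ A. \]
Elements of $\Gamma$ may reverse orientation.
\end{definition}

Our main result is the following.

\begin{theorem}
\label{thm:1}
Suppose that $J(f)$ is a $k$-dimensional quasimanifold, where $2\leq k\leq n-1$. Then:
\begin{enumerate}[(i)]
\item every Fatou component contains an attracting or superattracting periodic point, and $\Lambda(f)=J(f)$;
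\item $J(f)$ has the rational homology of a point or of $S^{n-1}$;
\item if $k\geq 3$, then $f$ is Latt\`es on its Julia set.
\end{enumerate}
\end{theorem}

Maps of power type and of Chebyshev type have quasispheres and quasidisks, respectively, as their Julia sets \cite[Corollary 1.4]{FM}. Part (i) and Theorem B give an unconditional converse.

\begin{corollary}
\label{cor:1}
Let $n\geq 4$. If $J(f)$ is an $(n-1)$-quasisphere or an $(n-1)$-quasidisk, then $f$ agrees on $J(f)$ with a power-type map or a Chebyshev-type map respectively.
\end{corollary}

Fletcher and Martin \cite{FMa} recently proved that no quasicircle is a Julia set when $n\geq3$. Part (ii) gives the corresponding statement for manifolds of higher dimension.

\begin{corollary}
\label{cor:2}
If $2\leq k\leq n-2$, then no closed orientable $k$-dimensional quasimanifold in $\Rb$, and in particular no round $k$-sphere, is the Julia set of a uqr map. A two-dimensional quasimanifold in $\overline{\R^3}$ that is a Julia set is homeomorphic to a sphere or a disk.
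\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item The conclusions must be confined to $J(f)$, because a uqr map can be altered inside a Fatou component \cite[Proposition 7.1]{FM}.
\item Example \ref{ex:1} shows that part (i) fails for $k=1$. The restriction $k\geq 3$ in part (iii) enters through Liouville's Theorem.
\item Our method relies on the Fatou set, so it says nothing about the case $J(f)=\Rb$. We also do not determine which orbifolds $\R^k/\Gamma$ occur as Julia sets.
\end{enumerate}
\end{remark}

\subsection{Local flatness and Hausdorff dimension}

From now on, the word attracting includes superattracting. Every uqr map of polynomial type has an attracting fixed point at infinity. In the presence of an attracting cycle, the hypothesis of Theorem \ref{thm:1} is needed only near one point.

\begin{theorem}
\label{thm:2}
Suppose that $f$ has an attracting cycle and that $J(f)$ is $k$-flat at one of its points, where $3\leq k\leq n-1$. Then $f$ is Latt\`es on its Julia set.
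\end{theorem}

Flatness can in turn be deduced from an equality of dimensions. The John condition below is given in Definition \ref{def:john}. It holds, for instance, when the basin is a John domain.

\begin{theorem}
\label{thm:3}
Suppose that $J(f)$ has topological dimension $k\geq 3$, and that $f$ has an attracting cycle whose basin satisfies the John condition at one point of $J(f)$. Then either the Hausdorff dimension of $J(f)$ is greater than $k$, or $f$ is Latt\`es on its Julia set.
\end{theorem}

The John condition is automatic when $J(f)$ has Assouad dimension less than $n-1$. This gives an analogue of Zdunik's theorem with no regularity hypothesis.

\begin{corollary}
\label{cor:3}
Let $f$ be of polynomial type, and let $J(f)$ have topological dimension $k$, where $3\leq k\leq n-2$. Then either the Assouad dimension of $J(f)$ is greater than $k$, or $f$ is Latt\`es on its Julia set.
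\end{corollary}

\subsection{Organisation of the paper}

Section 2 collects the results we quote. In section 3 we show, by counting escape times, that the John condition produces expansion at all small scales. In section 4 we exclude parabolic basins and prove the first two parts of Theorem \ref{thm:1}, together with Corollaries \ref{cor:1} and \ref{cor:2}. In section 5 we construct the crystallographic group, which proves Theorem \ref{thm:2} and completes Theorem \ref{thm:1}. Section 6 contains the proofs of Theorem \ref{thm:3} and Corollary \ref{cor:3}.

\section{Preliminaries}

We write $B(x,r)$ for an open Euclidean ball. The letters $c$ and $C$ denote positive constants which may change from line to line. In all our results the Fatou set $F(f)$ is non-empty, so after a M\"obius conjugacy we assume that $J=J(f)$ is a compact subset of $\R^n$. All iterates of $f$ are $K$-quasiregular.

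\subsection{Quasiregular mappings}

Our reference is \cite{Rickman}, and we allow quasiregular maps to have poles. A non-constant quasiregular map $g$ is open and discrete. Its branch set is a null set, and images and preimages of null sets are null. We write $i(z,g)$ for the local index. The domain of $g$ is a countable union of compact sets on each of which $g$ is injective, and so $g$ preserves the topological dimension of $\sigma$-compact sets. We will use the following facts.

\begin{enumerate}
\item[(Q1)] There is $q=q(n,K)$ such that the $K$-quasiregular maps of a domain which omit $q$ points at mutual spherical distance at least $\epsilon$ form a normal family \cite{Miniowitz}. Hence, for an infinite set $X\subset \Rb$ and $\epsilon>0$, there is $\theta>0$ such that every $K$-quasiregular map $B(z,r)\to\Rb\setminus X$ sends $\overline{B}(z,\theta r)$ to a set of spherical diameter less than $\epsilon$.

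\item[(Q2)] Let $K$-quasiregular maps $g_\nu$ converge locally uniformly to a non-constant map $g$. Then $g$ is $K$-quasiregular, and by the stability of the local degree each $z$ is a limit of points $z_\nu$ with $g_\nu(z_\nu)=g(z)$. For any sequence $z_\nu\to z$ we have $i(z,g)\geq\limsup i(z_\nu,g_\nu)$. If $i(z,g)=1$, then for large $\nu$ the $g_\nu$ are injective on a fixed neighbourhood of $z$.

\item[(Q3)] If $g$ is $K$-quasiregular and finite near $\overline{B}(z,r)$, then for $w\in \overline{B}(z,r)$,
\[ |g(w)-g(z)|\leq C\Big(\frac{|w-z|}{r}\Big)^{\alpha}\max_{|w'-z|=r}|g(w')-g(z)|,\]
where $C$ and $\alpha>0$ depend only on $n$ and $K$ \cite[Theorem III.1.11]{Rickman}.

\item[(Q4)] Let $g$ be $K$-quasiregular and non-constant, let $g(z)$ be finite and let $i=i(z,g)$. The linear distortion $H(z,g)$ is bounded in terms of $n$, $K$ and $i$. Moreover, for $w$ near $z$,
\[ c|w-z|^{(Ki)^{1/(n-1)}}\leq |g(w)-g(z)|\leq C|w-z|^{(i/K)^{1/(n-1)}},\]
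where $c$ and $C$ depend on $g$ and $z$ \cite[Theorems II.4.3 and III.4.7]{Rickman}.

\item[(Q5)] A continuous, open and discrete map of a domain in $\R^k$ into $\R^k$, $k\geq 2$, either preserves or reverses orientation \cite{V1}. If its linear distortion is bounded, then it is quasiregular up to a reflection \cite[Theorem II.6.2]{Rickman}. If in addition $k\geq3$ and it is conformal almost everywhere, then it is a M\"obius map, by Liouville's Theorem \cite[Chapter 5]{IM}.

\item[(Q6)] A $K$-quasiconformal embedding $g$ of a ball $B=B(z,r)\subset \R^k$ into $\R^k$, $k\geq 2$, is quasisymmetric on $B(z,r/2)$, quantitatively \cite[Theorem 11.14]{Heinonen}. There is $\theta=\theta(k,K)\in(0,1)$ such that $|g(w)-g(z)|\leq \frac{1}{10}\dist(g(z),\partial g(B))$ whenever $|w-z|\leq\theta r$ \cite[Theorem 18.1]{V2}.
\end{enumerate}

\subsection{Dynamics of uqr mappings}

See \cite{Bergweiler,HMM} for the basic theory. The set $J$ is perfect and completely invariant, and it is the boundary of the basin of any attracting cycle. Let $\delta_J$ be the spherical distance to $J$, and let $\rho$ be the quasihyperbolic metric on the components of $F(f)$, whose length element is spherical arclength divided by $\delta_J$.

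\begin{enumerate}
\item[(D1)] If $O\subset J$ is non-empty and relatively open, then $f^j(O)=J$ for all large $j$. Indeed, repelling periodic points are dense in $J$ \cite[Theorem 1.1]{F2}, so $O$ contains a non-empty relatively open set $O'$ with $O'\subset f^m(O')$ for some $m\geq1$. The increasing open sets $f^{ml}(O')$ cover the compact set $J$ by the blowing-up property.

\item[(D2)] Let $U$ be a Fatou component with $f(U)\subset U$ on which $f$ is not injective. Then either the iterates converge on $U$ to an attracting fixed point, or every limit of iterates on $U$ is a constant in $J$, and this constant is a fixed point. A fixed point in the branch set is superattracting. See \cite[Section 4]{HMM} and \cite[Theorem 2.3]{FMa}.

\item[(D3)] There is $c>0$ such that $\rho(z,w)\leq c$ implies $\rho(f^j(z),f^j(w))\leq 1$ for all $j\geq 0$. To see this, put $z'=f^j(z)$. Since $J$ is uniformly perfect \cite{FN}, it contains $q$ points whose distances from each other and from $z'$ are comparable to $\delta_J(z')$. Magnify the target about $z'$ by the factor $1/\delta_J(z')$, and apply (Q1) on the ball of radius $\delta_J(z)$ about $z$.
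\end{enumerate}

\section{Conical points}

In this section $f$ has an attracting cycle with basin $\A$. It is convenient to view $J$ through a non-constant quasiregular map $\Phi:\Omega\to\Rb$, where $\Omega\subset\R^n$ is a domain. Put
\[ E=\Phi^{-1}(J),\qquad W=\Phi^{-1}(\A),\qquad \delta(z)=\dist(z,E).\]

\begin{definition}
\label{def:john}
The \emph{John condition} holds at $x_0\in E$ if there is $a>0$ such that each $z\in W$ sufficiently close to $x_0$ is joined to some point $z'$ with $\delta(z')\geq 2\delta(z)$ by a path $\gamma$ with $\int_\gamma ds/\delta\leq a$. When no map $\Phi$ is mentioned, it is the identity.
\end{definition}

If $E$ coincides near $x_0$ with $\R^k$ or $\R^k_+$, then the condition holds: move directly away from the nearest point of $E$.

Carleson, Jones and Yoccoz \cite{CJY} proved that a polynomial whose basin of infinity is a John domain is semi-hyperbolic. The following proposition is a local statement of the same kind. Its proof does not refer to the branch set.

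\begin{proposition}
\label{prop:conical}
Suppose that the John condition holds at $x_0$. Then there are integers $m(x,r)$ with the following property. Whenever $x_\nu\in E$, $x_\nu\to x_0$ and $r_\nu\to 0$, we have $m(x_\nu,r_\nu)\to\infty$, and along a subsequence the maps
\[ z\mapsto f^{m(x_\nu,r_\nu)}(\Phi(x_\nu+r_\nu z)) \]
converge locally uniformly in $\R^n$ to a non-constant quasiregular map $\Psi$. Along this subsequence, the sets $(E-x_\nu)/r_\nu$ converge to $\Psi^{-1}(J)$ in the local Hausdorff sense.
\end{proposition}

\begin{proof}
Fix a compact neighbourhood $T\subset\A$ of the cycle with $f(T)\subset T$. For $z\in W$ define the escape time
\[ \tau(z)=\min\{j\geq 0: f^j(\Phi(z))\in T\},\]
and let $m(x,r)$ be the minimum of $\tau$ on $W\cap\overline{B}(x,r)$. It is finite for $x\in E$, because $J=\partial\A$, and it tends to infinity as $x\to x_0$ and $r\to0$. Below, all points are close to $x_0$ and all radii are small.

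\emph{Step 1: $\tau$ takes few values away from $E$.} For $z\in W$, the maps $f^j\circ\Phi$ omit $J$ on $B(z,\delta(z))$. A small neighbourhood of $T$ is mapped into $T$ by a fixed iterate. So (Q1) gives $\theta>0$ such that
\begin{equation}
\label{eq:lip}
|\tau(w)-\tau(z)|\leq C\quad\text{whenever } |w-z|\leq\theta\delta(z).
\end{equation}
Along a path as in Definition \ref{def:john}, therefore, $\tau$ changes by at most a constant. Such a path has Euclidean length at most $e^a\delta(z)$.

Let $x\in E$ and $z\in W\cap\overline{B}(x,R)$. After at most $1+\log_2(R/\delta(z))$ applications of the John condition, we reach the set $\{w\in W\cap B(x,CR):\delta(w)\geq R\}$. This set is covered by $M$ balls of radius $\theta R$ centred in it, where $M$ is independent of $x$ and $R$. By \eqref{eq:lip}, there are numbers $t_1,\ldots,t_M$, depending on $x$ and $R$, such that
\begin{equation}
\label{eq:few}
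\min_{1\leq l\leq M}|\tau(z)-t_l|\leq C\Big(1+\log\frac{R}{\delta(z)}\Big)\quad\text{for all } z\in W\cap\overline{B}(x,R).
\end{equation}

\emph{Step 2: there is $L$ such that, for each $z\in W$, the ball $B(z,L\delta(z))$ contains a point $z'\in W$ with $\tau(z')<\tau(z)$.} If there is no such point, then $f^{\tau(z)-1}\circ\Phi$ omits $T$ on this ball. This map sends $z$ into $f^{-1}(T)$ and sends the nearest point of $E$ into $J$. These two compact sets are disjoint, so (Q1) gives an upper bound for $L$.

\emph{Step 3: there is $c>0$ such that, for all $x\in E$ and $r>0$, some $w\in W\cap\overline{B}(x,2r)$ satisfies $\delta(w)\geq cr$ and $\tau(w)\leq m(x,r)$.} Start at $z_0\in\overline{B}(x,r)$ with $\tau(z_0)=m(x,r)$ and apply Step 2 repeatedly. We obtain points $z_0,z_1,\ldots$ with strictly decreasing escape times, so the sequence must leave $\overline{B}(x,2r)$. If $z_{N}$ is the first point outside this ball, then
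\[ r\leq L\sum_{l<N}\delta(z_l).\]
The integers $\tau(z_l)$ are distinct. By \eqref{eq:few}, for each $s\geq0$ at most $C(1+s)$ of these points have $\delta(z_l)\geq 2^{-s}r$. If all of them have $\delta(z_l)<2^{-s_0}r$, then
\[ r\leq CLr\sum_{s\geq s_0}(2+s)2^{-s},\]
which is false for a large fixed $s_0$. Hence one of the $z_l$ can serve as $w$.

\emph{Step 4: if $x_\nu\to x_0$ in $E$ and $r_\nu\to0$, then $m(x_\nu,r_\nu)-m(x_\nu,2r_\nu)$ is bounded.} It is enough to find a bounded subsequence in every such sequence. Write $m_\nu(l)=m(x_\nu,2^lr_\nu)$, which is non-increasing in $l$. Step 3, with radius $2^lr_\nu$, gives points $w_{\nu,l}$ with
\[ m_\nu(l+1)\leq\tau(w_{\nu,l})\leq m_\nu(l).\]
Apply \eqref{eq:few}, with $R=2^{2M+1}r_\nu$, to the $M+1$ points with $l=0,2,\ldots,2M$. Two of their escape times differ by at most a constant. After passing to a subsequence, there is thus a fixed $l\geq0$ with $m_\nu(l+1)\leq m_\nu(l+2)+C$.

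Put $j_\nu=m_\nu(l+2)-1$. The maps $f^{j_\nu}(\Phi(x_\nu+r_\nu z))$ omit $T$ on $B(0,2^{l+2})$, so a subsequence converges there to a map $G$. We have $G(0)\in J$, while some point of $G(\overline{B}(0,2^{l+1}))$ is mapped into $T$ by an iterate. Hence $G$ is non-constant, and so it is open. There are therefore $z\in B(0,1)$ and $b\geq0$ such that $f^b(G(z))$ lies in the interior of $T$. For large $\nu$ in the subsequence, $m_\nu(0)\leq j_\nu+b\leq m_\nu(1)+b$.

\emph{Step 5: conclusion.} By Step 4, $m_\nu(0)-m_\nu(l)$ is bounded for each $l$. On $B(0,2^l)$, the maps in the statement are thus obtained from maps omitting $T$ by applying $f$ a bounded number of times. They form a normal family in $\R^n$. A limit $\Psi$ sends $0$ into $J$ and sends a point of $\overline{B}(0,1)$ into $T$, so it is non-constant. The last assertion follows from the complete invariance of $J$ and (Q2).
\end{proof}

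\section{Parabolic basins}

In this section $J$ is a $k$-dimensional quasimanifold with $2\leq k\leq n-1$. Our aim is to show that nothing like the map $z-1/z$ can occur.

\begin{proposition}
\label{prop:attracting}
The Fatou set has finitely many components. For a suitable iterate of $f$, each of them is the full basin of an attracting fixed point.
\end{proposition}

Finitely many charts cover $J$, and in each chart the complement of $J$ has at most two components. So $F(f)$ has finitely many components, and since $f$ is surjective it permutes them. Replacing $f$ by an iterate, we may assume that each is completely invariant. Then $f$ is injective on none of them. By (D2), it remains to reach a contradiction from the following assumption: \emph{there are a component $U$ and a point $z_0\in U$ whose orbit $z_j=f^j(z_0)$ tends to $J$.}

\subsection{A Julia inequality}

The domain $U$ is inner uniform, that is, any two of its points are joined by a double John path whose diameter is at most a constant multiple of the diameter of any other path joining them in $U$. Indeed, the components of $\R^n\setminus\R^k$ and $\R^n\setminus\R^k_+$ have this property, and it is preserved by quasisymmetric charts. This deals with pairs of points near $J$ that are joined by a small path. Nearby points away from $J$ are joined by a spherical geodesic, and all other pairs can be joined through a fixed compact subset of $U$. Diameters may be replaced by lengths here \cite{V3}, and so $(U,\rho)$ is Gromov hyperbolic \cite[Theorem 3.6]{BHK}.

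Following an idea of Fletcher \cite{F1}, we replace $\rho$ by a chain metric that $f$ does not expand. Join $z,w\in U$ by an edge of length one if $\rho(f^j(z),f^j(w))\leq1$ for all $j\geq0$, and let $\sigma$ be the graph distance. By (D3),
\[ \rho\leq\sigma\leq C\rho+1\qquad\text{and}\qquad \sigma(f(z),f(w))\leq\sigma(z,w).\]
The graph is a geodesic space quasi-isometric to $(U,\rho)$, so it is hyperbolic. By the stability of quasigeodesics \cite[Chapter III.H.1]{BH}, if $u$ is within bounded distance of a quasigeodesic from $z$ to $w$, then
\begin{equation}
\label{eq:morse}
\sigma(z,w)\geq\sigma(z,u)+\sigma(u,w)-C.
\end{equation}

As in Karlsson \cite{Karlsson}, we consider \emph{record times}, those $j$ with $\sigma(z_0,z_j)\geq\sigma(z_0,z_l)$ for all $l\leq j$. There are infinitely many, and along a sequence of them $z_j$ tends to a point $p\in J$. By (D2), $p$ is fixed and $f$ is injective near $p$.

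Choose a chart at $p$. After shrinking and rescaling, it is quasisymmetric on a ball $B^*\supset B(0,100)$, and $f$, read in the chart, is an injective map of $B(0,3)$ into $B^*$. Until the end of the proof of Proposition \ref{prop:attracting}, points near $p$ are written in these coordinates. Thus $p=0$, the Julia set is $P=\R^k$ or $P=\R^k_+$, and we put $\delta(z)=\dist(z,P)$. Quasisymmetry and the elementary bounds for the quasihyperbolic metric give
\begin{equation}
\label{eq:qh}
c\log\Big(1+\frac{|z-w|}{\min\{\delta(z),\delta(w)\}}\Big)-C\leq\sigma(z,w)\leq C\int_\gamma\frac{ds}{\delta}+C
\end{equation}
for $z,w\in U\cap B(0,20)$, where $\gamma$ is any path joining them in $B(0,20)\setminus P$.

We may assume that our sequence of points $z_j$ lies in a single component $U_0$ of $B^*\setminus P$. Let $e\in U_0$ be a unit vector orthogonal to $\R^k$.

\begin{lemma}
\label{lem:julia}
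There is $\beta>0$ such that for each $a>0$ there is $C$ with the following property. If $w\in U_0\cap B(0,3)$, $i\geq0$ and $a\leq|f^i(w)|\leq3$, then
\[ \delta(w)\leq C\,\delta(f^i(w))^\beta\,|w|^{1+\beta}.\]
\end{lemma}

\begin{proof}
For $z\in U_0\cap B(0,3)$ put $z^*=|z|e$. Let $\gamma_z$ be a path that moves from $z$ directly away from $P$ until $\delta=|z|$, passes to $z^*$ along an arc of bounded quasihyperbolic length, and then follows the segment from $z^*$ to $e$. Apart from pieces of bounded length, $\delta$ grows exponentially along $\gamma_z$. By \eqref{eq:qh}, $\gamma_z$ is a quasigeodesic with uniform constants, and
\begin{equation}
\label{eq:star}
\sigma(z,z^*)\leq C\log\frac{|z|}{\delta(z)}+C.
\end{equation}

Fix $w$ and $i$, put $v=f^i(w)$, and let $j$ be a very large time in our sequence. Since $\sigma(z_{j-i},z_j)\leq\sigma(z_0,z_i)$, the point $z_{j-i}$ also lies in $U_0$ and is very close to $0$. So $w^*$ is within bounded distance of $\gamma_{z_{j-i}}$, and \eqref{eq:morse} gives
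\[ \sigma(v,z_j)\leq\sigma(w,z_{j-i})\leq\sigma(w,w^*)+\sigma(e,z_{j-i})-\sigma(e,w^*)+C.\]

Next, move from $v$ directly away from $P$ until $\delta\geq1$, pass to $e$ by a path in $U$ of bounded quasihyperbolic length, and follow $\gamma_{z_j}$ backwards. The first leg stays outside $B(0,a)$. The last leg lies in $B(0,a/2)$, apart from a piece whose length is bounded in terms of $a$. By \eqref{eq:qh} this path is a quasigeodesic with constants depending on $a$, and so
\[ \sigma(v,z_j)\geq\sigma(v,e)+\sigma(e,z_j)-C(a).\]
Since $j$ is a record time, $\sigma(e,z_{j-i})\leq\sigma(e,z_j)+2\sigma(z_0,e)$. Combining these inequalities,
\[ \sigma(v,e)+\sigma(w^*,e)\leq\sigma(w,w^*)+C(a).\]
By \eqref{eq:qh}, the left side is at least $c\log(1/\delta(v))+c\log(1/|w|)-C$. The lemma now follows from \eqref{eq:star}.
\end{proof}

\subsection{Backward orbits}

Let $g$ be the inverse of $f|_{B(0,2)}$. Lemma \ref{lem:julia} concerns points of the Fatou set. We now convert it into a bound for the iterates of $g$ on the Julia set.

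\begin{lemma}
\label{lem:back}
For each $a\in(0,1)$ there is $r=r(a)\in(0,a/4)$ with the following property. Suppose that $y\in P$, $|y|\geq a$, and that $g^l(y)$ is defined and lies in $\overline{B}(0,1)$ for $0\leq l\leq i$. Then $g^i$ is defined on $P\cap B(y,r)$, and
\[ |g^i(y')-g^i(y)|\leq\tfrac12|g^i(y)|^{1+\beta}\quad\text{for } y'\in P\cap B(y,r).\]
\end{lemma}

\begin{proof}
We prove this by induction on $i$, with a small constant $\eta$ in place of $\frac12$. We will choose $\eta$ first and then $r$, both independently of $i$. The case $i=0$ holds if $r\leq\eta a^{1+\beta}$.

Put $Y=P\cap B(y,r)$ and assume the statement for all smaller values of $i$. If $\eta$ is small, then $g$ is defined on $g^{i-1}(Y)$, so $X=g^i(Y)$ is a relatively open subset of $P\setminus\{0\}$. Each of the sets $X,f(X),\ldots,f^i(X)$ meets $\overline{B}(0,1)$ and has diameter at most $\eta'$, where $\eta'\to0$ as $\eta\to0$.

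We claim that if $x\in X$ and $P\cap B(x,10t)\subset X$, then for $0\leq l\leq i$,
\begin{equation}
\label{eq:trace}
f^l(B(x,2t))\subset B(0,3)\quad\text{and}\quad\diam f^l(B(x,t))\leq C\diam f^l(P\cap B(x,t)).
\end{equation}
The inclusions imply that each $f^l$ is a quasiconformal embedding of $B(x,2t)$ with bounded dilatation, and the inequality then follows from (Q6). By continuity, the inclusions hold for all sufficiently small $t$, uniformly in $x$. Suppose that the claim holds for $t/2$, and let $w\in B(x,2t)\setminus P$. Let $x'$ be the point of $P$ nearest to $w$, and put $w'=x'+(w-x')/4$. Then $P\cap B(x',5t)\subset X$ and $w'\in B(x',t/2)$, so
\[ |f^l(w')-f^l(x')|\leq C\eta'.\]
In particular $f^l(w')$ is close to $J$. Since $\rho(w,w')\leq C$, (D3) gives $\rho(f^l(w),f^l(w'))\leq C$, and so $f^l(w)$ is close to $f^l(w')$. We fix $\eta$ so small that these estimates give $f^l(w)\in B(0,3)$. This proves the claim.

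The homeomorphism $g^i:Y\to X$ is locally the restriction of a quasiconformal map of $\R^n$ with bounded dilatation, so its linear distortion is bounded independently of $i$. If $P=\R^k_+$, it preserves the boundary of $P$, and we extend it by reflection. In both cases we obtain a quasiconformal map in dimension $k\geq2$, to which (Q6) applies.

Let $y'\in Y$, $s=r-|y'-y|$ and $x=g^i(y')$. By (Q6) there is $t>0$ with
\[ g^i(P\cap\overline{B}(y',\theta s))\subset\overline{B}(x,t)\quad\text{and}\quad P\cap B(x,10t)\subset g^i(P\cap B(y',s)).\]
Since $0\notin X$, we have $10t\leq|x|$. The point $w=x+te/2$ lies in $U_0$ and has $\delta(w)=t/2$. By \eqref{eq:trace}, $|f^i(w)-y'|\leq Cs$. If $r$ is small, then $|f^i(w)|\geq a/2$, and Lemma \ref{lem:julia} gives $t\leq Cs^\beta|x|^{1+\beta}$.

Any point of $Y$ is reached from $y$ along a segment in finitely many steps $y=y_0,y_1,\ldots$, where the step from $y_l$ has length at most $\theta s_l$ and $s_l=r-|y_l-y|=(1-\theta)^lr$. For $x_l=g^i(y_l)$ we have shown that
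\[ |x_{l+1}-x_l|\leq C(1-\theta)^{l\beta}r^\beta|x_l|^{1+\beta}.\]
If $r$ is small, it follows by induction on $l$ that $|x_l|\leq2|x_0|$ and $|x_l-x_0|\leq Cr^\beta|x_0|^{1+\beta}$, where $C$ does not depend on $i$ or $r$. We choose $r$ so that $Cr^\beta\leq\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:attracting}]
Let $Z(a)$ be the compact set of those $y\in P$ with $|y|\geq a$ for which $g^l(y)$ is defined and lies in $\overline{B}(0,1)$ for all $l\geq0$. For $y\in Z(a)$,
\begin{equation}
\label{eq:shrink}
\diam g^i(P\cap\overline{B}(y,r(a)/2))\to0\quad\text{as } i\to\infty.
\end{equation}
Otherwise a subsequence of the bounded quasiconformal maps $g^i$ would converge to a homeomorphism. Some open subset of $P$ would then lie in infinitely many of the images, so its forward orbit would remain in $B(0,2)$. This contradicts (D1).

Next, for $y\in Z(a)$ the sequence $g^i(y)$ either tends to $0$ or is bounded away from $0$. Indeed, suppose that it has an accumulation point $y^*\neq0$, and put $a'=|y^*|/2$ and $r'=r(a')$. Some $y'=g^i(y)$ lies in $Z(a')\cap B(y^*,r'/8)$. By \eqref{eq:shrink}, there is $l\geq1$ such that $g^l$ maps $P\cap\overline{B}(y',r'/2)$ into itself. So the orbit is bounded away from $0$.

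Now fix $a$ with $f(B(0,a))\subset B(0,1)$, and cover $Z(a)$ by finitely many sets $B_\alpha=P\cap B(y_\alpha,r(a)/2)$ with $y_\alpha\in Z(a)$. Put $X_{\alpha,i}=g^i(\overline{B_\alpha})$. By Lemma \ref{lem:back},
\begin{equation}
\label{eq:thin}
X_{\alpha,i}\subset\overline{B}\big(x,\tfrac12|x|^{1+\beta}\big),\quad\text{where } x=g^i(y_\alpha).
\end{equation}

By (D1), the points $x\in P\cap B(0,1)$ whose forward orbits leave $\overline{B}(0,1)$ are dense. For such a point, let $y=f^i(x)$ be the last point of the orbit before it first leaves. Then $|y|\geq a$ and $x=g^i(y)$. If $x$ is close to $0$, then $i$ is large, and by compactness $y$ lies in some $B_\alpha$. So the union of the $X_{\alpha,i}$ is dense in a neighbourhood of $0$ in $P$.

Discard those $\alpha$ for which $g^i(y_\alpha)$ is bounded away from $0$. By \eqref{eq:thin}, the discarded sets miss a neighbourhood of $0$, and the remaining ones tend to $0$ as $i\to\infty$. They form a locally finite family of closed sets in $P\setminus\{0\}$, and therefore they cover $P\cap\overline{B}(0,\epsilon)\setminus\{0\}$ for some $\epsilon>0$. If $X_{\alpha,i}$ meets $X_{\alpha',i'}$ and $i\geq i'$, then applying $f^{i'}$ shows that $X_{\alpha,i-i'}$ meets $\overline{B_{\alpha'}}$. Hence $i-i'\leq N$ for a fixed $N$.

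Let $m$ be large and let $u\in P$ be a unit vector. On the segment $\{tu:0<t\leq\epsilon\}$, the endpoint $\epsilon u$ lies only in sets with $i<m$, and points near $0$ lie only in sets with $i>m+N$. Sets of these two kinds are disjoint. Since the segment is connected, it meets some $X_{\alpha,i}$ with $m\leq i\leq m+N$. The number of these sets is independent of $m$, and by \eqref{eq:thin} the angles they subtend at $0$ tend to zero as $m\to\infty$. It follows that $P$ contains only finitely many unit vectors. This is false for $k\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} (i) and (ii)]
The first assertion of (i) is Proposition \ref{prop:attracting}. Let $\varphi$ be a chart at $x\in J$. Proposition \ref{prop:conical}, with $\Phi=\varphi$, gives $r_\nu\to0$ and $j_\nu\to\infty$ such that $f^{j_\nu}(\varphi(r_\nu z))$ has a non-constant limit in $\R^n$. Put $s_\nu=\diam\varphi(B(0,r_\nu))$. By quasisymmetry, a subsequence of the maps $\varphi^{-1}(x+s_\nu z)/r_\nu$ converges to a quasiconformal map. Hence $f^{j_\nu}(x+s_\nu z)$ has a non-constant limit along this subsequence, and $x$ is conical.

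For (ii) we use a homological argument, as in \cite{FMa}. Let $U$ be a Fatou component. An iterate of $f$ is a proper self-map of $U$ of positive degree, and so it is surjective on rational homology. By Alexander duality this homology is finite dimensional, so the iterate is also injective on it. But high iterates send any given cycle into a small ball about the attracting point. Thus $U$ has the rational homology of a point. By Alexander duality again, the reduced rational cohomology of $J$ vanishes in all degrees other than $n-1$. In particular $J$ is a connected manifold of dimension at most $n-1$, possibly with boundary, and its cohomology in degree $n-1$ has rank at most one.
\end{proof}

Corollary \ref{cor:1} follows from (i) and Theorem B. Corollary \ref{cor:2} follows from (ii): a closed orientable $k$-manifold has non-zero homology in degree $k$, and the only compact surfaces allowed by (ii) are the sphere, the disk and the projective plane, the last of which does not embed in $\overline{\R^3}$.

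\section{The crystallographic group}

In this section $f$ has an attracting cycle and $3\leq k\leq n-1$. A \emph{flat map} is a non-constant quasiregular map $\Phi:\Omega\to\Rb$ with $\Phi^{-1}(J)=\Omega\cap\R^k\neq\emptyset$. Its \emph{trace} is its restriction to $\Omega\cap\R^k$. A trace is an open map into $J$ with discrete fibres and locally bounded multiplicity. If $\Phi$ is flat, then so is $f\circ\Phi$. Proposition \ref{prop:conical} applies to a flat map at every point of $\Omega\cap\R^k$, and the limits are flat maps defined on $\R^n$.

A chart at a $k$-flat point is a flat map. So the next proposition proves Theorem \ref{thm:2} and, together with Proposition \ref{prop:attracting}, part (iii) of Theorem \ref{thm:1}.

\begin{proposition}
\label{prop:lattes}
If a flat map exists, then $f$ is Latt\`es on its Julia set.
\end{proposition}

We follow Tukia \cite{Tukia} and Martin and Mayer \cite{MM} in rescaling at a point of approximate continuity of an invariant conformal structure. The additional difficulty is that $J$ need not be a manifold without boundary. A trace may fold along hypersurfaces, and we have to continue M\"obius maps across them. In dimension $k$, we allow quasiregular and M\"obius maps to reverse orientation.

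\subsection{A conformal trace}

\begin{lemma}
\label{lem:regular}
Let $h_1,h_2$ be the traces of $K'$-quasiregular flat maps $\Phi_1,\Phi_2$. Let $s$ be a continuous open map of a domain in $\R^k$ into $\R^k$ with $h_2\circ s=h_1$, and suppose that $i(\cdot,\Phi_2)\leq N$ on the image of $s$. Then $s$ is quasiregular, with dilatation bounded in terms of $n$, $K'$ and $N$.
\end{lemma}

\begin{proof}
The map $s$ is discrete because $h_1$ is. Fix $u$, and put $v=s(u)$ and $y=h_1(u)$. Let $u',u''$ be at the same small distance from $u$, and suppose that $R'=|s(u')-v|$ is at least $R''=|s(u'')-v|$. By (Q3), with $H_1=2H(u,\Phi_1)$ and $H_2=2H(v,\Phi_2)$,
\[ |h_1(u')-y|\leq H_1|\Phi_2(s(u''))-y|\leq CH_1H_2(R''/R')^\alpha|h_1(u')-y|.\]
By (Q4), $H(u,s)$ is therefore bounded in terms of $n$, $K'$, $N$ and $i(u,\Phi_1)$. The index is locally bounded, so $s$ is locally quasiregular by (Q5). At almost every $u$ it has an invertible derivative. At such a point, comparing the exponents in (Q4) for $\Phi_1$ and $\Phi_2$ gives $i(u,\Phi_1)\leq K'^2N$. This gives the uniform bound.
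\end{proof}

Fix a flat map $\Phi_0$ with trace $h_0$. Restrict $h_0$ to a relatively compact ball and take a value with the largest number of preimages there. Since $h_0$ is open, it is injective near each of them. So there is a relatively compact ball $D\subset\R^k$ which $h_0$ maps homeomorphically onto an open set $Y\subset J$. Let $\chi:Y\to D$ be the inverse. By Lemma \ref{lem:regular}, for any trace $h$ the maps $\chi\circ f^j\circ h$ are quasiregular on the open sets where they are defined, with dilatation bounded independently of $j$.

A conformal structure at a point is an element of the space of positive definite symmetric $k\times k$ matrices of determinant one. This is a symmetric space of non-positive curvature, on which pullbacks by linear maps act isometrically \cite[Chapters 20 and 21]{IM}. Put $F_j=\chi\circ f^j\circ h_0|_D$. For almost every $x\in D$, consider the pullbacks $F_j^*I(x)$ of the standard structure $I$, for those $j\geq0$ for which $F_j(x)$ is defined. They form a uniformly bounded sequence. If it is finite, let $\mu(x)$ be its last term. If it is infinite, let $\mu(x)$ be its asymptotic centre, the unique point minimizing the upper limit of the distances to its terms. Deleting initial terms does not change $\mu(x)$. So $\mu$ is a bounded measurable conformal structure on $D$ with
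\[ F_j^*\mu=\mu\quad\text{almost everywhere on the domain of } F_j.\]

Call a trace $h$ \emph{conformal} if $(\chi\circ f^j\circ h)^*\mu=I$ almost everywhere on the domain of this map, for every $j\geq0$. If $h$ is conformal, then so is $f\circ h$.

\begin{lemma}
\label{lem:conformal}
\begin{enumerate}[(i)]
\item There is a flat map $\Psi:\R^n\to\Rb$ whose trace is conformal.
\item If $h$ is any trace, then for almost every $u$ there is $j\geq0$ with $f^j(h(u))\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in D$ be a point of approximate continuity of $\mu$. Choose an orientation preserving linear automorphism $L$ of $\R^n$ that preserves $\R^k$ and pulls $\mu(x)$ back to $I$. By Proposition \ref{prop:conical}, there is a flat map
\[ \Psi(z)=\lim_{\nu\to\infty}f^{j_\nu}(\Phi_0(x+r_\nu Lz)).\]
Let $h$ be its trace, and fix $j$. Then $s=\chi\circ f^j\circ h$ is the locally uniform limit of the maps $s_\nu(u)=F_{j+j_\nu}(x+r_\nu Lu)$. The structures $\mu_\nu=s_\nu^*\mu$ are bounded and tend to $I$ locally in measure.

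Near a point outside the branch set of $s$, the maps $s_\nu$ have inverses $t_\nu$ on a fixed ball $B$, converging to an inverse $t$ of $s$. Write $\|\cdot\|_\mu$ for the operator norm from the metric $\mu$ to the Euclidean metric. By lower semicontinuity and a change of variables,
\[ \int_B\|Dt\|_\mu^k\leq\liminf_{\nu\to\infty}\int_B\|Dt_\nu\|_\mu^k=\liminf_{\nu\to\infty}\int_{t_\nu(B)}\|\mu_\nu^{-1/2}\|^k=\int_B|\det Dt|.\]
Pointwise we have $\|Dt\|_\mu^k\geq|\det Dt|$, with equality only where $t^*I=\mu$. Hence $s^*\mu=I$ almost everywhere.

(ii) The set $Z\subset J$ of points whose orbits avoid $Y$ is closed and forward invariant. By (D1) it has no interior in $J$. If $h^{-1}(Z)$ had a Lebesgue density point, then Proposition \ref{prop:conical}, applied at that point, would give a trace with all its values in $Z$. This is impossible because traces are open.
\end{proof}

\subsection{Continuation across folds}

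From now on $h:\R^k\to J$ is the conformal trace given by Lemma \ref{lem:conformal}.

\begin{lemma}
\label{lem:liouville}
Let $h_1$ be either $h$ or $f\circ h$, and let
\[ \mathcal{R}=\{(u,v)\in\R^k\times\R^k:h_1(u)=h(v)\}.\]
Near each of its points, $\mathcal{R}$ coincides with a finite union of graphs of M\"obius maps.
\end{lemma}

\begin{proof}
Both coordinate projections of $\mathcal{R}$ are open maps. Let $\pi$ be the first one, and let $\Sigma\subset\mathcal{R}$ be the closed set where the conclusion fails.

The set $\pi(\Sigma)$ is null. Indeed, for almost every $u$ there is $j$ such that $s_1=\chi\circ f^j\circ h_1$ is defined at $u$, and $s_1(u)$ is a branch value of neither $s_1$ nor $s_2=\chi\circ f^j\circ h$. Near any point $(u,v)\in\mathcal{R}$, the set $\mathcal{R}$ then lies in the graph of $s_2^{-1}\circ s_1$, and it equals this graph because $\pi$ is open. This map is conformal, so it is M\"obius by (Q5).

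Suppose that $\Sigma\neq\emptyset$. Every point of $\mathcal{R}$ has arbitrarily small neighbourhoods $\mathcal{N}=\mathcal{R}\cap(B\times B')$, where $B$ and $B'$ are balls with $h_1(B)\cap h(\partial B')=\emptyset$. The map $\pi:\mathcal{N}\to B$ is then proper, open and onto, and its fibres have bounded cardinality. Take such a neighbourhood meeting $\Sigma$, and a point of $\pi(\Sigma\cap\mathcal{N})$ whose fibre is as large as possible. Surround the points of this fibre by disjoint neighbourhoods of the same form over a common ball, and keep one that meets $\Sigma$. By maximality, we may thus assume that
\begin{equation}
\label{eq:single}
\text{each point of } \Sigma'=\pi(\Sigma\cap\mathcal{N}) \text{ has exactly one preimage in } \mathcal{N}.
\end{equation}
The set $\Sigma'$ is non-empty, null and closed in $B$.

Over a component $O$ of $B\setminus\Sigma'$, the set $\mathcal{N}$ is locally a finite union of M\"obius graphs. The set of maps that occur is locally constant, so it is a fixed finite set $G(O)$. All its elements map $O$ into $B'$, and by \eqref{eq:single} they agree on $\partial O\cap B$. These graphs are dense in $\mathcal{N}$, since $\pi$ is open. We will show that $G(O)$ does not depend on $O$. Then $\mathcal{N}$ is a finite union of M\"obius graphs, contrary to $\Sigma'\neq\emptyset$. We may assume that $B\setminus\Sigma'$ is disconnected.

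If every $G(O)$ has one element, then $\mathcal{N}$ is the graph of a continuous open map. It is quasiregular by Lemma \ref{lem:regular} and conformal almost everywhere, so it is a single M\"obius map, and we are done.

Call $O$ \emph{double} if $G(O)$ contains distinct maps $\gamma$ and $\gamma'$. In that case $\kappa=\gamma^{-1}\circ\gamma'$ fixes every point of $\partial O\cap B$, a set which separates $B$. So $\kappa$ is the reflection in a sphere or hyperplane $S$ containing this set. It follows that $O$ is one of the two components of $B\setminus S$, and that $G(O)=\{\gamma,\gamma\circ\kappa\}$. Moreover $O$ is not an entire ball bounded by $S$, since $\gamma(O)\cup\gamma(\kappa(O))$ is bounded. Therefore a double component containing a point at distance $\epsilon$ from $\partial B$ contains a ball of radius $\epsilon/4$. In particular, only finitely many double components meet a given compact subset of $B$.

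Let $O$ be double, with $\gamma$, $\kappa$ and $S$ as above, and let $u_0\in S\cap B$. Near $\gamma(u_0)$, the map $h$ is invariant under the reflection $\kappa'=\gamma\circ\kappa\circ\gamma^{-1}$. By \eqref{eq:single} and properness, the fibres of $\mathcal{N}$ over points near $u_0$ lie near $(u_0,\gamma(u_0))$, so they are invariant under $\kappa'$. Hence every component that meets a small ball about $u_0$ is double, and there are only finitely many such components. One of those on the far side of $S$, say $O'$, must have a relatively open subset of $S$ in its boundary. Then $O'$ is the other component of $B\setminus S$. By \eqref{eq:single}, the two elements of $G(O')$ agree with $\gamma$ on $S\cap B$. So $G(O')=G(O)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattes}]
Let $h_1$ be $h$ or $f\circ h$, and let $\gamma$ be a M\"obius map. By Lemma \ref{lem:liouville}, the interior of the set $\{h\circ\gamma=h_1\}$ is closed in $\R^k\setminus\{\gamma^{-1}(\infty)\}$, which is connected. Consequently, whenever $h_1(u)=h(v)$, there is a M\"obius map $\gamma$ with
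\begin{equation}
\label{eq:global}
\gamma(u)=v\qquad\text{and}\qquad h\circ\gamma=h_1\ \text{ on } \R^k\setminus\{\gamma^{-1}(\infty)\}.
\end{equation}
By Rickman's Picard Theorem \cite[Theorem IV.2.1]{Rickman}, $h$ omits only finitely many points of $J$, so the images of $f\circ h$ and $h$ meet. Hence there is a M\"obius map $A$ with $f\circ h=h\circ A$ away from $A^{-1}(\infty)$.

The map $h$ has no limit at infinity. Otherwise it would extend continuously to $\overline{\R^k}$, with $f^j\circ h=h\circ A^j$. The iterates of a M\"obius map are equicontinuous, in the spherical metric, on some open set. For a small ball $O$ in this set, all the sets $f^j(h(O))$ would be small, contrary to (D1).

If a map $\gamma$ as in \eqref{eq:global} had a pole in $\R^k$, then $h$ would have a limit at infinity. So all these maps, including $A$, are similarities. Let $\Gamma$ be the group of similarities $\gamma$ with $h\circ\gamma=h$. By \eqref{eq:global}, its orbits are exactly the fibres of $h$. These have no accumulation points in $\R^k$, so $\Gamma$ is a discrete group of isometries.

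The set $h(\R^k)$ is open in $J$ and forward invariant, so it equals $J$ by (D1). Since $h$ is open, it induces a homeomorphism from $\R^k/\Gamma$ onto the compact set $J$. Thus $\Gamma$ is crystallographic and $h$ is uniformly continuous. If the ratio of $A$ were at most one, then the sets $f^j(h(O))=h(A^j(O))$ would again remain small for a small ball $O$. So the ratio is greater than one.
\end{proof}

\section{Hausdorff dimension}

To prove Theorem \ref{thm:3}, we find a plane among the blow-ups of $J$. The use of blow-ups to exploit an equality of dimensions follows Bonk and Kleiner \cite{BK}; see also \cite{HP}. Throughout this section $k\geq3$ is the topological dimension of $J$. Since $F(f)\neq\emptyset$, we have $k\leq n-1$.

A \emph{rescaling limit} is a non-constant locally uniform limit in $\R^n$ of maps $f^{j_\nu}(c_\nu+r_\nu z)$, where $c_\nu\to c\in J$ and $r_\nu\to0$. If $\Psi$ is a rescaling limit, then every non-empty relatively open subset of $\Psi^{-1}(J)$ has topological dimension $k$, because by (D1) some $f^j\circ\Psi$ maps it onto $J$. The next lemma adapts the index doubling argument of Fletcher \cite[Section 5]{F2}.

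\begin{lemma}
\label{lem:unbranched}
Every rescaling limit $\Psi$ is locally injective at a dense set of points of $\Psi^{-1}(J)$.
\end{lemma}

\begin{proof}
Let $N$ be the largest integer for which some rescaling limit $\Psi$ has local index at least $N$ throughout a non-empty relatively open set $O\subset\Psi^{-1}(J)$. It exists because $O$ contains a continuum, and the minimum of the index over a continuum is bounded in terms of $n$ and $K$ \cite[Corollary III.5.9]{Rickman}. We must show that $N=1$.

Write $\Psi=\lim f^{j_\nu}(c_\nu+r_\nu z)$ with $c_\nu\to c$. Choose $j$ and $z_0\in O$ such that $\Psi_1=f^j\circ\Psi$ sends $z_0$ to $c$. By \cite[Proposition 4.1 and Lemma 5.1]{F2}, along a subsequence there are $z_\nu\to z_0$ and $s_\nu\to0$ for which the maps
\[ \xi_\nu(z)=\frac{\Psi_1(z_\nu+s_\nu z)-c_\nu}{r_\nu}\]
converge to a quasiregular map $\xi$ of $\R^n$ onto itself, and $\Psi\circ\xi=\lim f^{j_\nu}(\Psi_1(z_\nu+s_\nu z))$ is a rescaling limit.

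Let $\xi(z)\in O$. By (Q2), $z$ is a limit of points $z_\nu'$ with $\Psi_1(z_\nu+s_\nu z_\nu')\in J$. For large $\nu$ we have $z_\nu+s_\nu z_\nu'\in O$, and so $i(z_\nu',\xi_\nu)\geq N$. Hence $i(z,\xi)\geq N$. Thus $\Psi\circ\xi$ has index at least $N^2$ on $\xi^{-1}(O)$, and $N=1$ by maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let the John condition hold at $x_0\in J$. Let $\mathcal{P}$ be the family of all limits $\Psi$ in Proposition \ref{prop:conical}, with $\Phi$ the identity, and let $\mathcal{E}=\{\Psi^{-1}(J):\Psi\in\mathcal{P}\}$. By that proposition and a diagonal argument, $\mathcal{P}$ is compact. Also $\mathcal{E}$ is the family of all limits of sets $(J-x_\nu)/r_\nu$ with $x_\nu\to x_0$ in $J$ and $r_\nu\to0$. So $\mathcal{E}$ is closed under taking limits, and under $E\mapsto(E-z)/t$ for $z\in E$ and $t>0$.

We first show that there is $c>0$ such that the Hausdorff measure $\Hk$ satisfies
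\begin{equation}
\label{eq:lower}
\Hk(E\cap B(z,t))\geq ct^k\quad\text{for all } E\in\mathcal{E},\ z\in E,\ t>0.
\end{equation}
It is enough to treat $z=0$ and $t=1$. Let $\Psi_l\to\Psi$ in $\mathcal{P}$. By Lemma \ref{lem:unbranched} and (Q2), there is a compact set $X\subset\Psi^{-1}(J)\cap B(0,1)$ of topological dimension $k$ on which branches $\iota_l=\Psi_l^{-1}\circ\Psi$ are defined for large $l$ and tend uniformly to the identity. Some continuous map $X\to\R^k$ has a stable value \cite[Theorem VI.2]{HW}, and so all maps sufficiently close to it cover a fixed ball. Approximating it by a Lipschitz map $\lambda:\R^n\to\R^k$, we see that $\lambda(\iota_l(X))$ contains a fixed ball for large $l$. Hence $\Hk(\Psi_l^{-1}(J)\cap B(0,1))$ does not tend to zero, and \eqref{eq:lower} follows from the compactness of $\mathcal{P}$. There are now two cases.

\emph{Case 1: $\Hk(E\cap B(0,1/2))=\infty$ for every $E\in\mathcal{E}$.} Then for each $E$ there are a rational $t<1/10$ and an integer $N\geq2t^{-k}$ such that $E\cap B(0,1/2)$ contains $N$ points at mutual distance at least $4t$. By compactness, there is a finite list of such pairs $(N,t)$ with the following property: for all $x\in J$ near $x_0$ and all small $r$, the ball $B(x,r)$ contains $N$ disjoint closed balls of radius $tr$ centred on $J$, for some pair on the list.

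Choose $s>k$ such that $Nt^s\geq1$ for each pair. Repeating the construction inside each ball produces a Cantor set in $J$. The measure that divides mass equally at each step gives mass at most $Cr^s$ to every ball of radius $r$. So $J$ has Hausdorff dimension at least $s$.

\emph{Case 2: $\Hk(E\cap B(0,1/2))<\infty$ for some $E\in\mathcal{E}$.} A purely unrectifiable set of finite $\Hk$ measure has null projection to almost every $k$-plane \cite[Theorem 18.1]{Mattila}, and such a set has topological dimension less than $k$ \cite{Federer}. So $E\cap B(0,1/2)$ has a $k$-rectifiable part of positive measure. At almost every point $z$ of this part, the restrictions of $\Hk$ to the sets $(E-z)/t$ converge weakly, as $t\to0$, to the restriction of $\Hk$ to a $k$-plane \cite[Chapters 6 and 16]{Mattila}. By \eqref{eq:lower}, the sets themselves converge to this plane, which therefore belongs to $\mathcal{E}$. After a rotation, the corresponding $\Psi\in\mathcal{P}$ is a flat map, and Proposition \ref{prop:lattes} applies.
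\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Suppose that the Assouad dimension of $J$ is at most $k$. Then so is the Hausdorff dimension, and by Theorem \ref{thm:3} it is enough to verify the John condition. For this we use only that there is $s<n-1$ such that the part of $J$ in any ball of radius $R$ is covered by $C(R/r)^s$ balls of radius $r\leq R$.

Let $z\in\R^n\setminus J$ and $\delta=\dist(z,J)$. Since $s<n$, there is a constant $L$ such that $B(z,L\delta)$ contains a point $z'$ with $\dist(z',J)\geq3\delta$. Translate the segment $[z,z']$ by vectors orthogonal to it of length at most $\delta/2$. The vectors for which the translate comes within $\epsilon\delta$ of $J$ form a set of $(n-1)$-dimensional measure at most $C(L/\epsilon)^s(\epsilon\delta)^{n-1}$. For a small fixed $\epsilon$, some translate therefore stays at distance at least $\epsilon\delta$ from $J$. Joining $z$ to this translate and following it, we obtain a path of bounded quasihyperbolic length that ends at distance at least $2\delta$ from $J$.
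\end{proof}

\end{document}
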